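\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,times}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\C{{\mathbb C}}\def\F{{\mathbb F}}
\def\T{{\mathbb T}}
\def\cC{{\mathscr C}}\def\cE{{\mathscr E}}\def\cF{{\mathscr F}}
\def\cH{{\mathscr H}}\def\cO{{\mathscr O}}\def\cR{{\mathscr R}}
\def\cS{{\mathscr S}}\def\cT{{\mathscr T}}
\def\CT{\operatorname{CT}}\def\Res{\operatorname{Res}}
\def\dv{\operatorname{div}}\def\ord{\operatorname{ord}}
\def\Li{\operatorname{Li}}\def\dlog{\operatorname{dlog}}
\def\reg{\mathrm{reg}_{\mathrm{syn}}}\def\rig{\mathrm{rig}}
\def\ul#1{\underline{#1}}\def\ol#1{\overline{#1}}

\begin{document}
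\title{Congruence relations of logarithmic type for Laurent polynomials and syntomic regulators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asakura proved congruences of Dwork type for his $p$-adic hypergeometric functions of logarithmic type. We extend them to constant term series of Laurent polynomials, in any number of variables, whose Newton polytope has one interior lattice point. The extension covers generic polynomials and tempered polynomials, and a twisted version contains the hypergeometric theorem. A correction coming from the boundary of the polytope is needed in general. In two variables and for almost all $p$, we prove that it can be replaced by a constant exactly when the polynomial is tempered up to scaling. The values of the resulting convergent functions compute syntomic regulators of toric hypersurfaces.
\end{abstract}

\begin{flushleft}
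\textbf{MSC} (2020) : 11S80, 14F30, 19F27 (primary), 11B65 (secondary)
\end{flushleft}

\section{Introduction}
Let $p$ be a prime, $W=W(\ol\F_p)$ and $K=W[1/p]$. Fix $c\in1+pW$, and extend the Frobenius $\sigma$ of $W$ to $W[[t]]$ by $\sigma(t)=ct^p$. For $\ul a=(a_1,\dots,a_s)\in\Z_p^s$ put
\[
F_{\ul a}(t)=\sum_{k\ge0}\frac{(a_1)_k}{k!}\cdots\frac{(a_s)_k}{k!}\,t^k ,
\]
and let $\ul a'$ be the tuple of Dwork primes $a_i'=(a_i+l_i)/p\in\Z_p$, $0\le l_i<p$. Dwork \cite{Dw} showed that $F_{\ul a}(t)/F_{\ul a'}(t^p)$ does not change modulo $p^n$ when both series are truncated in degrees $<p^n$. Asakura \cite{As} considered
\[
G_{\ul a}(t)=\sum_{i=1}^s(\psi_p(a_i)+\gamma_p)-p^{-1}\log c+\int_0^t\bigl(F_{\ul a}-\sigma(F_{\ul a'})\bigr)\frac{dt}t ,
\]
where $\psi_p(a)+\gamma_p$ is the continuous function on $\Z_p$ that equals $\sum_{0<i<a,\,p\nmid i}1/i$ at positive integers. For $a_i\notin\Z_{\le0}$ he proved
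\begin{equation}\label{asakura}
\frac{G_{\ul a}(t)}{F_{\ul a}(t)}\equiv\frac{[G_{\ul a}(t)]_{<p^n}}{[F_{\ul a}(t)]_{<p^n}}\mod p^nW[[t]],
\end{equation}
with modulus $2^{n-1}$ if $p=2$ and $c\notin1+4W$. The ratio $\cF^{(\sigma)}_{\ul a}=G_{\ul a}/F_{\ul a}$ therefore has values on most of the unit circle. These values describe syntomic regulators of hypergeometric varieties \cite{As,As2}.

Wang \cite{Wa} and Nemoto \cite{N1,N2} have since proved \eqref{asakura} for other hypergeometric series; in \cite{N1} the lower parameters may differ from $1$. These proofs compare the coefficients of $G$ and $F$ through their expressions by Pochhammer symbols. Dwork's own congruence is known in far greater generality. Say that $g\in W[x_1^{\pm1},\dots,x_d^{\pm1}]$ is \emph{of Calabi--Yau type} if the origin is the only interior lattice point of its Newton polytope $\Delta\subset\mathbb R^d$ and the coefficients at the vertices are units. Then Dwork's congruence holds for the constant term series
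\[
F_g(t)=\sum_{k\ge0}A_kt^k,\qquad A_k=\CT(g^k),
\]
see Samol--van Straten \cite{SvS}, Mellit--Vlasenko \cite{MV} and Beukers--Vlasenko \cite{BV2}. We ask whether \eqref{asakura} holds for
\[
G_g(t)=-p^{-1}\log c+\int_0^t\bigl(F_g-\sigma(F_g)\bigr)\frac{dt}t .
\]
It does not, even after adding a constant from $W$. For $g=x_1+x_1^{-1}+x_2+2x_2^{-1}$, $p=3$ and $c=1$, one has $F_g\equiv1$ mod $3$, while the coefficient of $t^6$ in $G_g$ is $209$. Our first main result gives the correct statement.

\begin{thm}[Proposition \ref{exist}, Theorem \ref{cong}]\label{intro1}
Let $g$ be of Calabi--Yau type, and assume one of the following.
\begin{enumerate}
\item[\rm(a)] $g$ has ordinary boundary. For given $\Delta$ and $p$, this is a non-empty Zariski open condition on $g$ mod $p$.
\item[\rm(b)] $d=2$, and the edge polynomials of $g$ split over $W$.
\item[\rm(c)] $g$ is $p$-tempered.
\end{enumerate}
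Then there is a Laurent polynomial $\beta$ supported on $\Delta$, equal to $0$ in case {\rm(c)}, such that
$G=G_g-\sum_{k\ge1}\CT(\beta g^{k-1})t^k=\sum_{k\ge0} B_kt^k$ satisfies
\begin{equation}\label{main}
\frac{G(t)}{F_g(t)}\equiv\frac{[G(t)]_{<N}+(B_N-B_0A_N)\,t^N}{[F_g(t)]_{<N}}\mod\frac N2\,W[[t]]
\end{equation}
for every positive multiple $N$ of $p$.
\end{thm}

The notion of \emph{$p$-tempered}, and the stronger notion of \emph{$p$-exact}, are defined in \S\ref{tempered-sect}. A polynomial that is tempered in the sense of Milnor $K$-theory is $p$-tempered for almost all $p$. The three-dimensional Minkowski polynomials of \cite{ACGK} are $p$-tempered for every $p$. For $p$-exact polynomials the term in $t^N$ disappears, and hypergeometric factors can be inserted. Put
\[
F_{g,\ul a}(t)=\sum_{k\ge0}\CT(g^k)\frac{(a_1)_k}{k!}\cdots\frac{(a_s)_k}{k!}\,t^k\qquad(s\ge0),
\]
and define $G_{g,\ul a}$ like $G_{\ul a}$, with $F_{g,\ul a}$ and $F_{g,\ul a'}$ under the integral.

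\begin{thm}[Theorem \ref{twist}]\label{intro2}
Let $g$ be $p$-exact and of Calabi--Yau type, or let $g=1$. For all $\ul a\in\Z_p^s$ and all positive multiples $N$ of $p$,
\[
G_{g,\ul a}/F_{g,\ul a}\equiv[G_{g,\ul a}]_{<N}/[F_{g,\ul a}]_{<N}\mod\tfrac N2W[[t]].
\]
If $g=1$ and $c\in1+2pW$, this holds modulo $N$.
\end{thm}

The case $g=1$, $N=p^n$ is Asakura's theorem, without the restriction on the $a_i$. Our proof does not use it. The other cases include the generating series of the Ap\'ery, Franel and Domb numbers, at every prime.

The second main result is a converse. We show in Theorem \ref{converse}, for any $d$, that the correction by $\beta$ is necessary unless it is trivial. For $d=2$ this leads to a classification.

\begin{thm}[Theorems \ref{converse}, \ref{plane}]\label{intro3}
Let $g\in\ol\Q[x_1^{\pm1},x_2^{\pm1}]$ have the origin as the only interior lattice point of its Newton polygon. For each prime $p$ outside a finite set, the following are equivalent.
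\begin{enumerate}
\item[\rm(i)] For some $C\in K$, the series $(C+G_g)/F_g$ is a uniform limit of rational functions.
\item[\rm(ii)] For some $C\in K$, the series $G=C+G_g$ satisfies \eqref{main} for all $N$.
\item[\rm(iii)] $b_0\,g(b_1x_1,b_2x_2)$ is tempered for some $b_0,b_1,b_2\in\ol\Q^\times$.
\end{enumerate}
\end{thm}

For $d\ge3$ our converse assumes ordinary boundary. We do not prove that its criterion is equivalent to temperedness up to scaling.

Finally we identify the values of $\cF_g^{(\sigma)}=G_g/F_g$. Put $\Omega=\dlog x_1\wedge\dots\wedge\dlog x_d$. For $\alpha\in W^\times$ let $\sigma_\alpha$ be the Frobenius with $c=\sigma(\alpha)\alpha^{-p}$.

\begin{thm}[Theorem \ref{reg-family}]\label{intro4}
Let $g$ be $p$-tempered and of Calabi--Yau type. Suppose that $[F_g]_{<p}(\alpha)$ is a unit and that $X=\{\alpha g=1\}\subset\mathbb G_m^d$ is smooth over $W$. Then, in $H^{d-1}_\rig(X_{\ol\F_p}/K)$ modulo the part of slopes $\le d-2$,
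\[
\reg\{x_1,\dots,x_d\}\equiv\pm\,\cF_g^{(\sigma_\alpha)}(\alpha)\,\Res_X\frac{\Omega}{1-\alpha g}.
\]
\end{thm}

For $d=2$ one is dividing by the unit root subspace, as in the formulas of \cite{As,N2} for particular elliptic fibrations. Theorem \ref{reg-general} is a version for arbitrary Newton polytopes.

The Cartier operator, the formally exact functions and the period maps modulo $N$ that we use are due to Beukers and Vlasenko \cite{BV1,BV2}. We apply them to the logarithm of $1-tg$. This function has non-zero values on the boundary of $\Delta$, where the Hasse--Witt matrix need not be invertible. The logarithm of a Laurent polynomial was related to syntomic regulators by Besser and Deninger \cite{BD}. For certain polynomials in two variables, the statement modulo $p$ (the case $N=p$, $\beta=0$ of \eqref{main}) appears in the recent preprint \cite{Pr}.

\medskip

The plan of the paper is the following. \S\ref{cartier-sect} contains the preliminaries on the Cartier operator. The congruences are proved in \S\ref{cong-sect}, and their converse in \S\ref{converse-sect}. Regulators are treated in \S\ref{reg-sect}.

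\medskip

\noindent{\bf Notation.}
The letter $N$ denotes a positive multiple of $p$, and $[f]_{<N}$ is the part of a power series $f$ of degree $<N$. A term containing $k/p$ as an index or exponent is omitted when $p\nmid k$. We write $[f]_u$ for the coefficient of $x^u$ in $f$, and $\CT(f)=[f]_0$. The module of Laurent polynomials over $R$ supported on a set $\mu$ is $R[\mu]$. For data defined over a number field $L$, ``almost all $p$'' means all $p$ outside a finite set, with any embedding $L\hookrightarrow K$.

\section{Cartier operator and $p$-adic logarithm}\label{cartier-sect}
\subsection{Formally exact functions}
Let $R$ be either $W$, or the $p$-adic completion $W\langle t,h^{-1}\rangle$ of $W[t,h^{-1}]$ for some $h\in1+tW[t]$. Let $\cE$ be the $p$-adic completion of the localization of $R[x_1^{\pm1},\dots,x_d^{\pm1}]$ at the prime ideal $(p)$. We write $f^\sigma$ for the result of applying $\sigma$ to the coefficients of $f\in\cE$, and put $\phi(f)=f^\sigma(x^p)$. The homomorphism
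\[
\lambda:\cE^\times\longrightarrow\cE,\qquad\lambda(f)=\frac1p\log\frac{f^p}{\phi(f)}
\]
extends the function $\log^{(p)}$ of \cite{As}. It kills the monomials $x^u$. Its kernel on $W^\times$ is the group of roots of unity, because $\lambda=(1-p^{-1}\sigma)\log$ there.

The Cartier operator is the $R$-linear map $\cC(\sum a_ux^u)=\sum a_{pu}x^u$. Modulo $p^n$, every element of $\cE$ is a fraction $P(x)/Q(x^p)$, and $\cC$ extends to $\cE$ by $\cC(P(x)/Q(x^p))=\cC(P)/Q$. We call $\eta\in\cE$ \emph{formally exact} if $\cC^n\eta\in p^n\cE$ for all $n\ge0$. Put $\theta_i=x_i\partial/\partial x_i$. Since $\cC\theta_i=p\theta_i\cC$, the elements of $\sum\theta_i\cE$ are formally exact.

\begin{lem}\label{power}
Let $\eta$ be formally exact, let $P$ be a Laurent polynomial, and let $p^n\mid N$. Then $\cC^n(P^N\eta)\equiv0$ mod $p^n$.
\end{lem}
\begin{proof}
As $\theta_i(P^N)\equiv0$ mod $p^n$ for all $i$, we can write $P^N=\sum_{j=0}^np^{n-j}P_j(x^{p^j})$. Now $\cC^n(P_j(x^{p^j})\eta)=\cC^{n-j}(P_j\,\cC^j\eta)$ is divisible by $p^j$.
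\end{proof}

\begin{lem}\label{periodic}
Let $P\in\cE^\times$ and $Q=P^p+p\delta$ with $\delta\in\cE$. Put
\[
b_0=p^{-1}\log(P^p/Q),\qquad b_k=(P^k-Q^{k/p})/k\quad(k\ge1).
\]
Then $b_k\in\cE$ and $2b_{k+N}\equiv2P^Nb_k$ mod $N$ for all $k\ge0$. The factor $2$ can be omitted if $\delta\in2\cE$.
\end{lem}
\begin{proof}
This is clear if $p\nmid k$. For every $j\ge0$ we have
\[
b_{pj}=-P^{pj}\sum_{i\ge1}\frac{p^{i-1}}{i!}(j-1)(j-2)\cdots(j-i+1)\Bigl(\frac\delta{P^p}\Bigr)^i .
\]
Replace $j$ by $j+N/p$. The coefficient with $i=1$ does not change. For $i\ge2$ it changes by a multiple of $Np^{i-2}/i!$, and $2p^{i-2}/i!\in\Z_p$.
\end{proof}

\subsection{Reduction to simple poles}\label{simple-sect}
Let $f$ be a Laurent polynomial over $R$ whose vertex coefficients are non-zero modulo $p$. Its Newton polytope $\Delta$ may have any dimension. Put
\[
S_m(f)=\{A/f^m\mid A\in R[m\Delta]\},\qquad
\Lambda(f)=\Bigl\{\sum_{j\ge0}p^j\eta_j\Bigm|\eta_j\in S_{p(j+1)}(f)\Bigr\}.
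\]
The modules $S_m(f)$ increase with $m$. Let $\cO_f$ be the closure of their union in $\cE$. It is a ring, and $\cO_f\cap p^n\cE=p^n\cO_f$. Write $\phi(f)=f^p+p\delta$, so that $\delta\in R[p\Delta]$. For $A\in R[pm\Delta]$ we have
\begin{equation}\label{cartier}
\cC\Bigl(\frac A{f^{pm}}\Bigr)=\sum_{r\ge0}\binom{m+r-1}rp^r\frac{\cC(A\delta^r)}{(f^\sigma)^{m+r}},\qquad
\cC\lambda(f)=-\sum_{r\ge1}\frac{p^{r-1}}r\frac{\cC(\delta^r)}{(f^\sigma)^r}.
\end{equation}
Note that $p^iS_r\subset p\Lambda$ whenever $i\ge1$ and $r\le pi$. This applies to $r=i+1\ge2$. It also applies to $r\ge2$ and $i=\ord_p(2p^{r-1}/r)$. Hence
\begin{equation}\label{contract}
\cC\eta\in S_1(f^\sigma)+p\Lambda(f^\sigma)
\end{equation}
for every $\eta\in\Lambda(f)$, and also for $\eta=2\lambda(f)$.

Let $\tau$ be a face of $\Delta$. For $A\in R[m\Delta]$ let $A_\tau$ be the part of $A$ supported on $m\tau$. The rule $A/f^m\mapsto A_\tau/f_\tau^m$ extends to a continuous ring homomorphism $\cO_f\to\cO_{f_\tau}$, written $\eta\mapsto\eta_\tau$. It sends $\lambda(f)$ to $\lambda(f_\tau)$. By \eqref{cartier} it commutes with $\cC$, so it preserves formal exactness.

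Fix a set $\cT$ of faces, and let $\mu$ be the set of lattice points of $\Delta$ that lie on no face in $\cT$. The \emph{Hasse--Witt operator} $H(B)=\cC(Bf^{p-1})$ maps $R[\mu]$ to itself. The next proposition is a variant of the main decomposition theorem of \cite{BV1}. It needs no invertibility on the faces in $\cT$.

\begin{prop}\label{key}
Suppose that $H$ is bijective on $R[\mu]$. Let $\eta\in\cO_f$ satisfy \eqref{contract}, and suppose that $\eta_\tau$ is formally exact for all $\tau\in\cT$. Then there is a unique $B\in R[\mu]$ such that $\eta-B/f$ is formally exact. Moreover
\begin{equation}\label{strong}
\cC^n(\eta-B/f)\in p^n\Lambda(f^{\sigma^n})\qquad(n\ge1),
\end{equation}
and $B\in2R[\mu]$ if $\eta\in2\cE$.
\end{prop}
\begin{proof}
Write $f_n=f^{\sigma^n}$ and $\Lambda_n=\Lambda(f_n)$. Let $H_n$ be the composite of the Hasse--Witt operators of $f_0,\dots,f_{n-1}$. It is an automorphism of $R[\mu]$. By \eqref{cartier} and \eqref{contract},
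\begin{equation}\label{HW}
\cC^n(B/f)\equiv H_n(B)/f_n\mod p\Lambda_n\qquad(B\in R[\mu]).
\end{equation}
This gives the uniqueness. With $n=1$ it also gives the last assertion.

We construct $B_n\in R[\mu]$ with $B_0=0$, $B_{n+1}\equiv B_n$ mod $p^n$, and $\cC^n(\eta-B_n/f)\in p^n\Lambda_n$ for $n\ge1$. Given $B_n$ with $n\geq0$, \eqref{contract} yields $A\in R[\Delta]$ such that
\[
\cC^{n+1}(\eta-B_n/f)\equiv p^nA/f_{n+1}\mod p^{n+1}\Lambda_{n+1}.
\]
The restriction of the left side to $\tau\in\cT$ is $\cC^{n+1}\eta_\tau$, which is divisible by $p^{n+1}$. Thus $A_\tau\equiv0$ mod $p$ for all $\tau\in\cT$, and we may assume $A\in R[\mu]$. By \eqref{HW} we can take $B_{n+1}=B_n+p^nH_{n+1}^{-1}(A)$. The limit $B$ of the $B_n$ satisfies \eqref{strong}.
\end{proof}

\subsection{Tempered polynomials}\label{tempered-sect}
In this subsection $R=W$, and all vertex coefficients are units.
\begin{defn}
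A Laurent polynomial $f$ is \emph{$p$-exact} if $2\lambda(f)$ is formally exact. It is \emph{$p$-tempered} if $f_\tau$ is $p$-exact for every proper face $\tau$.
\end{defn}

\begin{prop}\label{examples}
\begin{enumerate}
\item[\rm(1)] Products and faces of $p$-exact polynomials are $p$-exact. So is $\zeta x^u$ for a root of unity $\zeta$.
\item[\rm(2)] A $p$-tempered polynomial is $p$-exact if its Newton polytope has no lattice point in its relative interior.
\item[\rm(3)] If the non-zero coefficients of $f$ are roots of unity, and every lattice point of its Newton polytope is a vertex, then $f$ is $p$-exact.
\end{enumerate}
\end{prop}
\begin{proof}
(1) is immediate. (2) is Proposition \ref{key} with $\eta=2\lambda(f)$ and $\mu=\emptyset$. (3) follows from (2) by induction on the dimension.
\end{proof}

\begin{exmp}
The polynomial
\[
(x_1+x_2)(x_3+1)(x_1+x_2+x_3)(x_2+x_3+1)/(x_1x_2x_3)
\]
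is of Calabi--Yau type and is $p$-exact for every $p$. Its constant terms are the Ap\'ery numbers $\sum_j\binom kj^2\binom{k+j}j^2$. The usual polynomials for the Franel numbers, the Domb numbers and the Ap\'ery numbers of $\zeta(2)$ are $p$-exact for the same reason. See \cite{Go} for these representations and their history. On each facet, a Minkowski polynomial in three variables \cite{ACGK} is a monomial times factors that become $1+y$ or $(1+y)^n+z$ in suitable monomial coordinates. It is therefore $p$-tempered for every $p$.
\end{exmp}

We call a Laurent polynomial $f$ over $\ol\Q$ \emph{tempered} if the Milnor symbol $\{f_\tau,x_1,\dots,x_d\}$ is torsion in $K^M_{d+1}(\ol\Q(x_1,\dots,x_d))$ for every proper face $\tau$. This is a function field version of the notion of Doran and Kerr \cite{DK}. For $d=2$, tame symbols and the Steinberg relation show that it means that the vertex coefficients and the roots of the edge polynomials are roots of unity, as in \cite{RV}.

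\begin{prop}\label{milnor}
A tempered polynomial is $p$-tempered for almost all $p$.
\end{prop}
\begin{proof}
Let $p$ be odd. We use Kato's symbol map \cite{Ka}. For a unit $a$ put $\dlog'a=p^{-1}\dlog\phi(a)=\dlog a-d\lambda(a)$, and for units $a_0,\dots,a_m$ put
\begin{equation}\label{kato}
\Sigma_\phi(a_0,\dots,a_m)=\sum_{i=0}^m(-1)^i\lambda(a_i)\bigwedge_{j<i}\dlog'a_j\wedge\bigwedge_{j>i}\dlog a_j .
\end{equation}
This form is multilinear, and $\Sigma_\phi(f_\tau,x_1,\dots,x_d)=\lambda(f_\tau)\Omega$.

We check that it is exact when two adjacent entries are $a$ and $1-a$. It is then the product of $\Sigma_\phi(a,1-a)$ with closed forms. Put $l=\lambda(a)$ and
\[
\Psi=\ln_2^{(p)}(a)-l\ln_1^{(p)}(a)-\sum_{j\ge2}\frac{p^{j-2}(-l)^j}{j!}\Li_{2-j}(a^p)\in\cE .
\]
Here $\ln_r^{(p)}(z)=\sum_{p\nmid k}z^k/k^r$ lies in $\Z_p\langle z,(1-z)^{-1}\rangle$ (see \cite[\S2.1]{As}), and $\Li_r(z)\in\Z[z,(1-z)^{-1}]$ for $r\le0$. Since $\phi(a)=a^pe^{-pl}$, Taylor's formula gives
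\[
\lambda(1-a)=-\ln_1^{(p)}(a)+\sum_{j\ge1}\frac{p^{j-1}(-l)^j}{j!}\Li_{1-j}(a^p).
\]
Hence $\partial_l\Psi=\lambda(1-a)$ and $a\partial_a\Psi=-\lambda(1-a)-la/(1-a)$. This says that $d\Psi=\Sigma_\phi(a,1-a)$.

By assumption, some positive multiple $m\cdot f_\tau\otimes x_1\otimes\dots\otimes x_d$ is an integral combination of Steinberg tensors. This identity involves finitely many non-zero rational functions over a number field. For almost all $p$ they are units of $\cE$, and $p\nmid m$. Then $\lambda(f_\tau)\in\sum\theta_i\cE$.
\end{proof}

\section{$p$-adic functions of logarithmic type}\label{cong-sect}
\subsection{Definition}
Let $g$ be of Calabi--Yau type, with Newton polytope $\Delta$. For $\gamma\in K[\Delta]$ put
\[
P_\gamma(t)=\sum_{k\ge0}\CT(\gamma g^k)t^k,\qquad\text{so that}\quad P_1=F_g,\quad tP_g=F_g-1 .
\]
\begin{defn}\label{boundary}
A \emph{boundary term} of $g$ is an element $\beta\in W[\Delta]$ such that $2(\lambda(g_\tau)-\beta_\tau/g_\tau)$ is formally exact for every facet $\tau$, and hence for every proper face. We put
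\[
G_{g,\beta}=G_g-tP_\beta,\qquad\cF^{(\sigma)}_{g,\beta}=G_{g,\beta}/F_g .
\]
\end{defn}
Thus $0$ is a boundary term if and only if $g$ is $p$-tempered.

We say that $g$ has \emph{ordinary boundary} if its Hasse--Witt operator is bijective on $W[\Delta]/W$. The determinant is a polynomial in the boundary coefficients $[g]_u$, and this polynomial is non-zero modulo $p$ (cf.\ \cite{AS}). Indeed, give $[g]_u$ the weight $|u|^2$. By strict convexity, its only term of least weight is $\prod_u[g]_u^{p-1}$.

When $d=2$, orient the boundary of $\Delta$ counterclockwise. For an edge $\tau$ with initial vertex $v$ and primitive direction $w$, write
\begin{equation}\label{edge}
g_\tau=[g]_v\,x^v\prod_\rho(1-z/\rho)^{m_\rho},\qquad z=x^w ,
\end{equation}
where $\rho$ runs over the distinct roots.

\begin{prop}\label{exist}
\begin{enumerate}
\item[\rm(1)] If $g$ has ordinary boundary, then it has a boundary term.
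\item[\rm(2)] If $d=2$ and all the roots $\rho$ lie in $W$, then a boundary term is given by $\CT(\beta)=0$ and
\begin{equation}\label{beta}
\frac{\beta_\tau}{g_\tau}=\lambda([g]_v)+\sum_\rho m_\rho\lambda(\rho)\frac z{\rho-z}.
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
(1) Choose $a\in W$ such that $\CT((g+a)^{p-1})$ is a unit. This is possible because it is a monic polynomial in $a$. The Hasse--Witt operator of $f=g+a$ is then bijective on $W[\Delta]$. Apply Proposition \ref{key} with $\cT=\emptyset$ and $\eta=2\lambda(f)$. Restriction to the facets shows that $B/2$ is a boundary term.

(2) The roots are units. At $z=0$ and $z=\infty$, the right side of \eqref{beta} equals $\lambda$ of the corresponding vertex coefficient. So the $\beta_\tau$ agree at the vertices. We have $\lambda(1-z/\rho)=-\sum_{k\ge1}b_kz^k$, where $b_k$ is as in Lemma \ref{periodic} for $P=\rho^{-1}$ and $Q=\sigma(P)$. Here $b_0=-\lambda(\rho)$. By that lemma, the coefficient of $z^k$ in
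\[
2\bigl(\lambda(1-z/\rho)-\lambda(\rho)z/(\rho-z)\bigr)
\]
is divisible by $k$. Divisibility by $p^n$ can be tested on the expansion in $z$, so this function is formally exact.
\end{proof}

\subsection{Congruence relations}
\begin{thm}\label{cong}
Let $\beta$ be a boundary term of $g$, and put $h=[F_g]_{<p}$. Then $\cF^{(\sigma)}_{g,\beta}\in W\langle t,h^{-1}\rangle$, and $G=G_{g,\beta}=\sum B_kt^k$ satisfies \eqref{main} for all $N$. If $g$ is $p$-exact and $\beta=0$, then $B_N\equiv B_0A_N$ mod $N/2$.
\end{thm}

\begin{thm}\label{twist}
Let $g$ be $p$-exact and of Calabi--Yau type, or let $g=1$. Then for all $\ul a\in\Z_p^s$ and all $N$,
\[
\frac{G_{g,\ul a}(t)}{F_{g,\ul a}(t)}\equiv\frac{[G_{g,\ul a}(t)]_{<N}}{[F_{g,\ul a}(t)]_{<N}}\mod\frac N2W[[t]].
\]
If $g=1$ and $c\in1+2pW$, the congruence holds modulo $N$.
\end{thm}

\begin{rem}
The following examples, all with $c=1$, show that the statements cannot be simplified. The term in $t^N$ is needed for $g=1+x_1+x_2+(x_1x_2)^{-1}$ and $p=5$, where $B_5=12$. The factor $2$ is needed for $g=x+x^{-1}$ and $p=2$, where $F_g\equiv1$ mod $2$ and $B_4=1$. For $g=1$ and $s=0$, the two sides in Theorem \ref{twist} differ by $N/(N+1)$ in degree $N+1$.
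\end{rem}

\subsection{Proof of Congruence relations : Laurent polynomials}\label{proof-sect}
We prove Theorem \ref{cong}. Take $R=W\langle t,h^{-1}\rangle\subset W[[t]]$ and $f=1-tg$. Let $\cT$ consist of all proper faces. Then $\mu=\{0\}$, and $H$ is multiplication by $\CT(f^{p-1})\equiv h$ mod $p$, which is a unit. Put
\[
\eta=\lambda(t)-\lambda(f)-t\beta/f\in\cO_f ,
\]
where $\lambda(t)=-p^{-1}\log c=B_0$. Since $f_\tau=-tg_\tau$, we have $\eta_\tau=\beta_\tau/g_\tau-\lambda(g_\tau)$. So Proposition \ref{key} applies to $2\eta$. It gives $\cF\in R$ such that
\begin{equation}\label{family}
2\,\cC^n(\eta-\cF/f)\in p^n\Lambda(f^{\sigma^n})\qquad(n\ge1).
\end{equation}

Expansion in powers of $t$ maps the rings $\cO_{f^{\sigma^n}}$ to
\[
\cS=\varprojlim_n\,(W/p^n)[x_1^{\pm1},\dots,x_d^{\pm1}][[t]],
\]
compatibly with $\cC$. The map $\CT:\cS\to W[[t]]$ satisfies $\CT\circ\,\cC=\CT$, and the proof of Lemma \ref{power} is valid in $\cS$. Hence \eqref{family} implies
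\begin{equation}\label{periods}
\CT(\eta-\cF/f)=0,\qquad2\CT\bigl((1-t^Ng^N)(\eta-\cF/f)\bigr)\equiv0\mod N .
\end{equation}
The expansion of $\eta$ is
\[
\eta=B_0+\sum_{k\ge1}e_kt^k,\qquad e_k=\frac{g^k-(c\,\phi(g))^{k/p}}k-\beta g^{k-1}.
\]
Thus $\CT(\eta)=G$, and the first equation of \eqref{periods} says that $\cF=G/F_g$.

Lemma \ref{periodic} with $P=g$ and $Q=c\,\phi(g)$ gives $2e_{k+N}\equiv2g^Ne_k$ mod $N$ for $k\ge1$. Therefore
\[
(1-t^Ng^N)\eta\equiv B_0+\sum_{0<k<N}e_kt^k+(e_N-B_0g^N)t^N\mod N/2 .
\]
We also have $\CT((1-t^Ng^N)/f)=[F_g]_{<N}$. Substituting both into \eqref{periods} proves \eqref{main}.

Let $g$ be $p$-exact and $\beta=0$. The case $k=0$ of Lemma \ref{periodic} gives $2(e_N-B_0g^N)\equiv2g^N\lambda(g)$ mod $N$. The left side is a Laurent polynomial, and its constant term is divisible by $N$ by Lemma \ref{power}. This proves Theorem \ref{cong}. \qed

\begin{rem}\label{dwork-rem}
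The same argument gives Dwork's congruence over $W$ for all $p$, as in \cite{BV2}. Take $c=1$ and apply Proposition \ref{key} to $1/\phi(f)$, whose restriction to every proper face is $0$. No factor $2$ is needed. Since $g^N\equiv\phi(g)^{N/p}$ mod $N$, one obtains $\sigma(F_g)/F_g\equiv[\sigma(F_g)]_{<N}/[F_g]_{<N}$ mod $N$.
\end{rem}

\subsection{Proof of Congruence relations : Hadamard products}
Let $\mathbf F=(F^{(i)})_{i\ge0}$ be a sequence in $1+tW[[t]]$. Call it a \emph{Dwork system} if
\[
\frac{F^{(i+1)}(t^p)}{F^{(i)}(t)}\equiv\frac{[F^{(i+1)}(t^p)]_{<p^n}}{[F^{(i)}(t)]_{<p^n}}\mod p^n\qquad(i\ge0,\ n\ge1).
\]
Let $M_i(\mathbf F)$ be the $W$-module of all sums
\[
\sum_{j\ge1}p^{j-1}d_j(t)F^{(i+j)}(t^{p^j}),\qquad d_j\in W[t],\quad\deg d_j<p^j .
\]
These expansions are modelled on the decomposition used by Mellit and Vlasenko \cite{MV}.

\begin{lem}\label{module}
$\mathbf F$ is a Dwork system if and only if $F^{(i)}\in M_i(\mathbf F)$ for all $i$. In that case every $G\in M_0(\mathbf F)$ satisfies
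\begin{equation}\label{naive}
G/F^{(0)}\equiv[G]_{<N}/[F^{(0)}]_{<N}\mod N
\end{equation}
for all $N$. Conversely, if $G\in W[[t]]$ satisfies \eqref{naive} for all powers $N$ of $p$, then $G\in M_0(\mathbf F)$.
\end{lem}
\begin{proof}
Put $n=\ord_pN$, $F_j=F^{(j)}(t^{p^j})$ and $\epsilon_j=[F_j]_{<N}/F_j$. For $j\le n$ we have $[d_jF_j]_{<N}=\epsilon_jd_jF_j$. So the congruences
\begin{equation}\label{eps}
\epsilon_{j-1}\equiv\epsilon_j\mod p^{n-j+1}
\end{equation}
for $2\le j\le n$ imply
\begin{equation}\label{eps2}
[G]_{<N}\equiv\epsilon_1G\mod p^n\qquad(G\in M_0(\mathbf F)).
\end{equation}

Suppose that $F^{(i)}\in M_i(\mathbf F)$ for all $i$. We prove \eqref{eps2} by induction on $n$, for all shifts of $\mathbf F$ at once. For $j\ge2$, \eqref{eps} is the case of \eqref{eps2} in which the sequence is shifted by $j-1$, $G=F^{(j-1)}$, and $N$ is replaced by $N/p^{j-1}$. This completes the induction. Taking $G=F^{(0)}$ gives $\epsilon_0\equiv\epsilon_1$ mod $p^n$, which is Dwork's congruence, and \eqref{naive} follows.

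Now let $\mathbf F$ be a Dwork system and $N=p^n$. Then \eqref{eps} holds for $1\le j\le n$. So the elements of $M_0(\mathbf F)$ satisfy \eqref{naive} for powers of $p$, and $\epsilon_0\equiv\epsilon_n=1/F_n$ mod $p$. Let $G$ satisfy \eqref{naive} for powers of $p$, and suppose that $G\equiv0$ mod $p^{n-1}$. Then $G\equiv[G]_{<p^n}F_n$ mod $p^n$, and the right side has the form $p^{n-1}d_nF_n$. Subtracting these terms for $n=1,2,\dots$ shows that $G\in M_0(\mathbf F)$. In particular $F^{(0)}\in M_0(\mathbf F)$, and likewise for the shifts.
\end{proof}

Write $(\sum u_kt^k)*(\sum v_kt^k)=\sum u_kv_kt^k$.

\begin{prop}\label{hadamard}
If $\mathbf F$ and $\mathbf F'$ are Dwork systems, then so is their termwise product $\mathbf F*\mathbf F'$, and $M_i(\mathbf F)*M_i(\mathbf F')\subset M_i(\mathbf F*\mathbf F')$.
\end{prop}
\begin{proof}
Decompose each series as $G=\sum_{r=0}^{p-1}t^rG_r(t^p)$. If $G\in M_i(\mathbf F)$, then $G_r\in WF^{(i+1)}+pM_{i+1}(\mathbf F)$. Let $L_i$ be the span of $M_i(\mathbf F)*M_i(\mathbf F')$. Since $(G*G')_r=G_r*G'_r$, Lemma \ref{module} shows that the components of any element of $L_i$ lie in
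\[
W\cdot(F^{(i+1)}*F'^{(i+1)})+pL_{i+1}.
\]
Iterating this, we find $L_i\subset M_i(\mathbf F*\mathbf F')$. The first assertion now follows from Lemma \ref{module}.
\end{proof}

\subsection{Proof of Congruence relations : End of proof}
We prove Theorem \ref{twist}. All coefficients are continuous in $\ul a$, so we may assume that the $a_i$ are positive integers. We use three Dwork systems:
\begin{itemize}
\item $\mathbf F_g=(F_{g^{\sigma^i}})_i$, from Remark \ref{dwork-rem};
\item $\mathbf F_{\ul a}=(F_{\ul a},F_{\ul a'},F_{\ul a''},\dots)$, from \cite{Dw};
\item the constant system $\mathbf I=((1-t)^{-1})_i$, which is the unit for $*$ and equals $\mathbf F_g$ for $g=1$.
\end{itemize}
By Lemma \ref{module}, a series $\sum\ell(k)t^k\in W[[t]]$ lies in $M_0(\mathbf I)$ if and only if $\ell(k+N)\equiv\ell(k)$ mod $N$ for all $k$ and $N$. This is the Lipschitz condition used in \cite{As,Wa}.

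Let $G^\circ_{\ul a}$ be the series $G_{\ul a}$ for $c=1$. For a positive integer $a$ we have $(a)_k/k!=\prod_{0<j<a}(1+k/j)$. When $p\mid k$, the factors with $p\mid j$ have product $(a')_{k/p}/(k/p)!$. Hence $G^\circ_{\ul a}=F_{\ul a}*\sum\ell(k)t^k$, where $\ell(k)=1/k$ for $p\nmid k$, and
\[
\ell(k)=\frac1k\Bigl(1-\prod_{i=1}^s\ \prod_{0<j<a_i,\ p\nmid j}(1+k/j)^{-1}\Bigr)\qquad(p\mid k).
\]
The last expression is a power series in $k$ over $\Z_p$, and its value at $k=0$ is $\sum_i(\psi_p(a_i)+\gamma_p)$, as it should be. So $\ell$ satisfies the Lipschitz condition, and $G^\circ_{\ul a}\in M_0(\mathbf F_{\ul a})$ by Proposition \ref{hadamard}.

Next, $2G_g\in M_0(\mathbf F_g)$ by Theorem \ref{cong} and Lemma \ref{module}. For $g=1$ this follows instead from Lemma \ref{periodic} with $P=1$, $Q=c$, and the factor $2$ is unnecessary if $c\in1+2pW$. Comparing coefficients gives
\[
G_{g,\ul a}=G_g*F_{\ul a'}(t^p)+F_g*G^\circ_{\ul a}.
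\]
By Proposition \ref{hadamard}, $2G_{g,\ul a}$ lies in $M_0(\mathbf F_g*\mathbf F_{\ul a})$, and so does $G_{g,\ul a}$ if $g=1$ and $c\in1+2pW$. Lemma \ref{module} finishes the proof. \qed

\begin{rem}
The last step uses only that $G^\circ_{\ul a}$ satisfies \eqref{asakura} with respect to a Dwork system. For odd $p$ it therefore applies also to the series with lower parameters in \cite[Theorem 1.1]{N1}.
\end{rem}

\section{Necessity of the boundary term}\label{converse-sect}
\subsection{A criterion in any dimension}
Let $\cR$ be the ring of series in $W[[t]]$ that are rational modulo every power of $p$. Its elements are the uniform limits of rational functions in $W[[t]]$, and $\cR\cap pW[[t]]=p\cR$. In this section $g$ has algebraic coefficients, and the origin is the only interior lattice point of $\Delta$.

\begin{thm}\label{converse}
The following holds for almost all $p$. Suppose that $d=2$ or that $g$ has ordinary boundary. Let $\beta$ be a boundary term, given by \eqref{beta} if $d=2$. Then for $C\in K$ the following are equivalent.
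\begin{enumerate}
\item[\rm(i)] $(C+G_g)/F_g\in\cR[1/p]$.
\item[\rm(ii)] $G=C+G_g$ satisfies \eqref{main} for all $N$.
\item[\rm(iii)] There is $C'\in K$ such that $\CT(\beta g^k)=CA_{k+1}+C'A_k$ for all $k\ge0$.
\end{enumerate}
\end{thm}
\begin{proof}
We have
\begin{equation}\label{split}
C+G_g=G_{g,\beta}+CF_g+tP_{\beta-Cg}.
\end{equation}
The series $F_g$ and $tF_g$ satisfy \eqref{main} with equality. So (iii) implies (ii) by Theorem \ref{cong}. Clearly (ii) implies (i).

For the remaining implication put $q_\gamma=P_\gamma/F_g$. We use a direct summand $V$ of $W[\Delta]$ that contains $1$, $g$ and $\beta$. If $d\ne2$, take $V=W[\Delta]$. If $d=2$, let $V$ consist of those $\gamma$ for which every $\gamma_\tau/g_\tau$ has only simple poles. Let $\ol V=V/pV$. Since $V$ is defined over a number field, for almost all $p$ we have:
\begin{enumerate}
\item[(A)] the map $\gamma\mapsto P_\gamma$ has the same rank on $V$ and on $\ol V$;
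\item[(B)] the operator $T\gamma=\cC(\gamma g^{p-1})^{\sigma^{-1}}$ preserves $\ol V$ and is injective on $\ol V/\ol\F_p$.
\end{enumerate}
For $d\ne2$, (B) is our assumption. For $d=2$ we may assume that the roots on each edge are distinct modulo $p$. Then (B) holds because $T$ acts on $\gamma_\tau/g_\tau=c_0+\sum c_\rho z/(\rho-z)$ by taking the $p$-th roots of $c_0$ and the $c_\rho$.

By \eqref{split} and Theorem \ref{cong}, it is enough to show that $q_\gamma$ is constant whenever $\gamma\in V$ and $q_\gamma\in\cR$. We first work modulo $p$, with $f=1-tg$. We have $\cC(\gamma/f)=\sum_{j<p}t^j\cC(\gamma g^j)/f^\sigma$. For $j<p-1$ the polynomial $\cC(\gamma g^j)$ is supported in the interior of $\Delta$, so it equals $\CT(\gamma g^j)$. Take constant terms and use $F_g=hF_g^p$. This gives
\begin{equation}\label{modp}
h\,q_\gamma=[P_\gamma]_{<p-1}+t^{p-1}q_{T\gamma}^{\,p}\qquad\text{in }\ol\F_p[[t]].
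\end{equation}
Let $V_0=\{\gamma\in\ol V\mid q_\gamma\text{ is rational}\}$. A power series whose $p$-th power is rational is itself rational. So $T$ preserves $V_0$. By (B), the semilinear map $T$ is bijective on $V_0/\ol\F_p$, and this space is therefore spanned by fixed vectors.

Let $\gamma$ represent a fixed vector, so that $q_{T\gamma}-q_\gamma$ is constant. Suppose that $q_\gamma$ has a pole of order $m>0$. This pole is not at $0$. If it is finite, the right side of \eqref{modp} has a pole of order $pm$, and the left side one of order at most $m$. If it is at infinity, these orders are $pm+p-1$ and at most $m+p-1$. Both cases are impossible. Hence $q_\gamma$ is constant for all $\gamma\in V_0$.

Now let $\gamma\in V$ with $q_\gamma\in\cR$. There is $a\in W$ with $P_{\gamma-a}\equiv0$ mod $p$. By (A) we can write $\gamma-a=\gamma_0+p\gamma_1$ with $\gamma_0,\gamma_1\in V$ and $P_{\gamma_0}=0$. Then $q_\gamma=a+pq_{\gamma_1}$, and $q_{\gamma_1}\in\cR$. Repeating this shows that $q_\gamma$ is constant.
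\end{proof}

\subsection{Polynomials in two variables}
\begin{thm}\label{plane}
Let $d=2$. For almost all $p$, a constant $C$ satisfying the conditions of Theorem \ref{converse} exists if and only if $b_0\,g(b_1x_1,b_2x_2)$ is tempered for some $b_0,b_1,b_2\in\ol\Q^\times$.
\end{thm}
\begin{proof}
Suppose that $g'=b_0\,g(b_1x_1,b_2x_2)$ is tempered. We may assume $b_i\in W^\times$. Form $G_{g'}$ with $cb_0^p/\sigma(b_0)$ in place of $c$. Then $F_{g'}(t/b_0)=F_g(t)$ and $G_{g'}(t/b_0)=G_g(t)-\lambda(b_0)$. By Theorem \ref{cong} we can take $C=-\lambda(b_0)$.

Conversely, suppose that $P_\gamma=0$ for $\gamma=\beta-Cg-C'$. Embed $K$ into $\C$, and put $\T=(\C^\times)^2$. Below, a root $\rho$ is always taken together with its edge, and $w_\rho$ is the direction of that edge.

\smallskip
\emph{Step 1: the elliptic surface.}
In \eqref{edge}, the triangle with vertices $0,v,v+w$ contains no other lattice point. So $\det(v,w)=1$, and $z=x^w$, $y=x^{-v}$ are coordinates on $\T$. In these coordinates $\Omega=\dlog z\wedge\dlog y$ and
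\[
yg\equiv[g]_v\prod_\rho(1-z/\rho)^{m_\rho}\mod y\,\C[z^{\pm1},y].
\]
Consider the minimal resolution of the toric surface of $\Delta$. On it $g$ has simple poles along the whole boundary, and defines an anticanonical pencil with base points $(z,y)=(\rho,0)$. Blow up each base point $m_\rho$ times, always on the strict transform of the boundary. This gives an elliptic surface $g:Y\to\mathbb P^1$. Its fibre $D$ at infinity is a cycle of rational curves.

Above $(\rho,0)$ lies a chain of curves $E_{\rho,1},\dots,E_{\rho,m_\rho}$, and $y$ vanishes to order $j$ along $E_{\rho,j}$. The last curve is a section. The others are $(-2)$-curves in finite fibres.

Let $Y_\nu$ be a general fibre and $X_\nu=Y_\nu\cap\T$. At the base point $\rho$, the function $z-\rho$ is a local parameter on $Y_\nu$, and $y$ vanishes to order $m_\rho$. By \eqref{beta}, the form
\[
\omega_\gamma=\Res_{X_\nu}\frac{\gamma\,\Omega}{g-\nu}=\frac{y\gamma}{z\,\partial_z(yg)}\,\frac{dy}y
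\]
has at most a simple pole there, with residue $-m_\rho\lambda(\rho)$. The form $\omega_1$ is holomorphic on $Y_\nu$.

\smallskip
\emph{Step 2: $\omega_\gamma$ is horizontal.}
Let $|\nu|$ be large. The unit torus avoids $X_\nu$, and so does a torus on which the monomial at a vertex $v$ dominates $g-\nu$. These tori are homologous in $\T$. So their difference is the tube over a cycle $\delta_\nu$ on $X_\nu$. With a suitable orientation,
\[
\frac1{2\pi i}\int_{\delta_\nu}\omega_\gamma=\nu^{-1}P_\gamma(\nu^{-1})+\frac{[\gamma]_v}{[g]_v},\qquad
\frac1{2\pi i}\int_{\delta_\nu}\omega_1=\nu^{-1}F_g(\nu^{-1}).
\]
The first period is constant. The second shows that $\delta_\nu\ne0$ in $H_1(Y_\nu,\Q)$.

The residues of $\omega_\gamma$ are constant, so its Gauss--Manin derivative lies in $H^1(Y_\nu,\C)$. This derivative vanishes on $\delta_\nu$ and on all its monodromy translates. The translates span $H_1(Y_\nu,\Q)$, because the $j$-invariant has a pole at infinity and is therefore not constant. Hence the class of $\omega_\gamma$ in $H^1(X_\nu,\C)$ is horizontal and invariant under monodromy.

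Choose a Zariski open set $S\subset\C$ over which $g:\T\to\C$ is a fibre bundle, and let $U\subset\T$ be its preimage. Since $H^2(S,\C)=0$, the Leray spectral sequence shows that our class comes from $H^1(U,\C)$. As $U$ is the complement of a curve in $\C^2$, this space is spanned by logarithmic derivatives of units. Comparing residues, we obtain $\chi\in\cO(U)^\times\otimes\C$ whose order along $E_{\rho,m_\rho}$ is $m_\rho\lambda(\rho)$ for every $\rho$.

\smallskip
\emph{Step 3: intersection numbers.}
Put $Z=\sum_\rho\lambda(\rho)\sum_jjE_{\rho,j}$. We claim that $Z\cdot\Gamma=0$ for every component $\Gamma$ of a finite fibre. If $\Gamma=E_{\rho,j}$ with $j<m_\rho$, this follows from $(j-1)-2j+(j+1)=0$.

Otherwise $\Gamma$ is defined by an irreducible factor $Q$ of some $g-\nu$. It does not meet $D$. By the projection formula, $n_\rho=\Gamma\cdot\sum_jjE_{\rho,j}$ is the multiplicity of $\rho$ as a root of the corresponding face of $Q$. All the roots of the edge polynomials of $Q$ occur in this way. Multiply the ratios of consecutive vertex coefficients around the Newton polygon of $Q$, traversing it in both directions if it is a segment. This gives $\prod\rho^{n_\rho}=\pm1$. So $Z\cdot\Gamma=\lambda(\pm1)=0$, and the claim is proved.

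The divisor $Z-\dv\chi$ is vertical, and it is orthogonal to all components of the finite fibres. By Zariski's lemma, its part outside $D$ is a combination of whole fibres. After modifying $\chi$ by functions $g-\nu$, we get $Z=\dv\chi$ on $Y\setminus D$. Since $Z$ does not meet $\T$, we have $\chi=x^\kappa$ up to constants, with $\kappa\in\C^2$. The orders along $E_{\rho,1}$ then give $\lambda(\rho)=\det(w_\rho,\kappa)$.

It follows that $\prod\rho^{k_\rho}$ is killed by $\lambda$, and so is a root of unity, whenever the integers $k_\rho$ satisfy $\sum k_\rho w_\rho=0$. Therefore $w_\rho\mapsto\rho$ extends to a homomorphism from $\Z^2$ to the divisible group $\ol\Q^\times/\text{torsion}$. Lift it to $b=(b_1,b_2)\in(\ol\Q^\times)^2$. The edge roots $\rho/b^{w_\rho}$ of $g(b_1x_1,b_2x_2)$ are roots of unity. Dividing by one vertex coefficient makes this polynomial tempered.
\end{proof}

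\section{Geometric aspect: syntomic regulators}\label{reg-sect}
\subsection{Statements}
We use the rigid syntomic regulator of Besser \cite{Be} in the following standard form. Let $Y$ be smooth and affine over $W$, of relative dimension $m$. The cone of $1-p^{-m-1}\Phi$ gives an isomorphism
\[
H^{m+1}_{\mathrm{syn}}(Y,\Q_p(m+1))\cong H^m_\rig(Y_{\ol\F_p}/K).
\]
Let $\phi$ be any lift of Frobenius to the weak completion of $\cO(Y)$. Then $\reg\{a_0,\dots,a_m\}$ is the class of $\pm\Sigma_\phi(a_0,\dots,a_m)$, defined as in \eqref{kato}. This form is the product of the cocycles $(\dlog a_i,\lambda(a_i))$; see \cite[\S10]{Be} and \cite{Ka}. All signs $\pm$ below depend only on $d$.

Let $f$ be a Laurent polynomial over $W$ with unit vertex coefficients and a $d$-dimensional Newton polytope. Assume that $X=\{f=0\}\subset\mathbb G_m^d$ is smooth over $W$. Let $\cH$ be the part of $H^{d-1}_\rig(X_{\ol\F_p}/K)$ with Frobenius slopes $\le d-2$.

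\begin{thm}\label{reg-family}
Let $g$ be of Calabi--Yau type with boundary term $\beta$. Let $f=g-\alpha^{-1}$, where $\alpha$ and $[F_g]_{<p}(\alpha)$ are units of $W$. Then
\[
\reg\{x_1,\dots,x_d\}\equiv\pm\Res_X\frac{\cF^{(\sigma_\alpha)}_{g,\beta}(\alpha)+\alpha\beta}{1-\alpha g}\,\Omega\mod\cH .
\]
\end{thm}

\begin{thm}\label{reg-general}
Let the Newton polytope of $f$ be arbitrary. Let $\cT$ be a set of proper faces, possibly empty, on which $f$ is $p$-exact, and let $\mu$ be as in \S\ref{simple-sect}. Suppose that $H$ is bijective on $W[\mu]$. Then there are unique $r_u\in W$ $(u\in\mu)$ such that
\begin{equation}\label{gauss}
\frac{[f^N]_{Nv}-\sigma([f^{N/p}]_{Nv/p})}N\equiv\sum_{u\in\mu}r_u\,[f^{N-1}]_{Nv-u}\mod\frac N2
\end{equation}
for all $N$ and all $v\in\Z^d$. With $\omega_u=\Res_X(x^u\Omega/f)$ we have
\[
\reg\{x_1,\dots,x_d\}\equiv\pm\sum_{u\in\mu}r_u\,\omega_u\mod\cH .
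\]
If $\cT\ne\emptyset$, the $\omega_u$ are linearly independent modulo $\cH$.
\end{thm}

\subsection{Proofs}
Put $U=\mathbb G_m^d\setminus X$. By the Gysin sequence \cite{Mo}, the residue map from $H^d_\rig(U_{\ol\F_p}/K)$ to $H^{d-1}_\rig(X_{\ol\F_p}/K)$ is surjective, has kernel $K\Omega$, and lowers slopes by one. The operator $\psi(a\Omega)=(\cC a)^{\sigma^{-1}}\Omega$ preserves overconvergent forms and exact forms on $U$. Since $\psi\phi^*=p^d$, it induces $p^d\Phi^{-1}$ on cohomology.

\begin{lem}\label{reg-lem}
Let $B\in W[\Delta]$ satisfy $2\,\cC^n(\lambda(f)-B/f)\in p^n\Lambda(f^{\sigma^n})$ for all $n\ge1$. Then $\reg\{x_1,\dots,x_d\}\equiv\pm\Res_X(B\Omega/f)$ mod $\cH$.
\end{lem}
\begin{proof}
The regulator of $\{f,x_1,\dots,x_d\}$ on $U$ is the class of $\pm\lambda(f)\Omega$. We compute its residue with a second lift of Frobenius. By smoothness there are Laurent polynomials $c_i$ with $\sum_{i\ge1}c_i\theta_if-c_0f\equiv1$ mod $p$. Consider the equation
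\[
f^\sigma\bigl(x_1^p(1+pc_1^pz),\dots,x_d^p(1+pc_d^pz)\bigr)-f^p(1+pc_0^pz)=0 .
\]
After division by $p$ it reads $z+(\phi(f)-f^p)/p\equiv0$ modulo $p$. By Hensel's lemma it has a solution $z$ in the weak completion of $\cO(\mathbb G_m^d)$.

The lift $\phi'(x_i)=x_i^p(1+pc_i^pz)$ satisfies $\phi'(f)=f^p(1+pc_0^pz)$. So it induces lifts on $U$ and on $X$, and the corresponding logarithm $\lambda'(f)$ has no pole along $X$. By \eqref{kato},
\[
\Sigma_{\phi'}(f,x_1,\dots,x_d)=\lambda'(f)\Omega-(\dlog f-d\lambda'(f))\wedge\Sigma_{\phi'}(x_1,\dots,x_d).
\]
Its residue is $-\Sigma_{\phi'}(x_1,\dots,x_d)|_X$. Hence $\Res_X(\lambda(f)\Omega)=\pm\reg\{x_1,\dots,x_d\}$.

The set $\Lambda(f)$ is bounded in the affinoid algebra of a fixed strict neighbourhood. Exact overconvergent forms are a closed subspace \cite[Lemma 4.7]{GK}. So $\Lambda(f)\Omega$ has bounded image in the finite-dimensional space $H^d_\rig(U_{\ol\F_p}/K)$. By assumption, the class of $(\lambda(f)-B/f)\Omega$ thus has a bounded orbit under $p^{-1}\psi=p^{d-1}\Phi^{-1}$. It therefore has slopes $\le d-1$, and its residue lies in $\cH$.
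\end{proof}

\begin{proof}[Proof of Theorem \ref{reg-family}]
For $\sigma=\sigma_\alpha$, evaluation at $t=\alpha$ commutes with Frobenius. It is compatible with $\cC$ and $\Lambda$ by \eqref{cartier}. It turns \eqref{family} into the hypothesis of Lemma \ref{reg-lem}, with
\begin{equation}\label{special}
B=\beta+\alpha^{-1}\cF^{(\sigma_\alpha)}_{g,\beta}(\alpha).
\end{equation}
The theorem follows, since $1-\alpha g=-\alpha f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reg-general}]
Apply Proposition \ref{key} to $2\lambda(f)$. We obtain $B=\sum r_ux^u\in W[\mu]$ satisfying the hypothesis of Lemma \ref{reg-lem}. This gives the regulator formula. By Lemma \ref{periodic},
\[
2\Bigl(\frac{f^N-\phi(f)^{N/p}}N-Bf^{N-1}\Bigr)\equiv2f^N\Bigl(\lambda(f)-\frac Bf\Bigr)\mod N,
\]
and Lemma \ref{power} gives \eqref{gauss}. For $N=p^n$, the matrix $([f^{N-1}]_{Nv-u})_{v,u\in\mu}$ is congruent modulo $p$ to the invertible matrix of $H_n$. So \eqref{gauss} determines the $r_u$.

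Finally, let $\cT\neq\emptyset$, and suppose that $\Res_X(B'\Omega/f)\in\cH$ with $B'\in W[\mu]$ and $B'\not\equiv0$ mod $p$. For some $\kappa\in K$ the class of $(B'/f-\kappa)\Omega$ has slopes $\le d-1$, so its images under $\psi^n$ tend to $0$. Thus $\psi^n((B'/f-\kappa)\Omega)$ is the sum of an exact form and a form that tends to $0$ in $\cE[1/p]\,\Omega$. The operator $\cC$ does not increase norms, and $\cC^m\theta_i=p^m\theta_i\cC^m$. Hence $\cC^n(B'/f)\to\kappa$. Restriction to a face in $\cT$ gives $\kappa=0$. This contradicts \eqref{HW}.
\end{proof}

\subsection{An example with a $p$-adic $L$-value}
Let $p>3$ and $g=x_1+x_1^{-1}+x_2+x_2^{-1}$. Then $F_g(t)=F_{\frac12,\frac12}(16t^2)$. Since $\psi_p(\frac12)+\gamma_p=-2\lambda(2)$ by \cite[\S2.3]{As}, we get
\[
2\cF_g^{(\sigma_\alpha)}(\alpha)=\cF^{(\sigma_{16\alpha^2})}_{\frac12,\frac12}(16\alpha^2).
\]
Let $E$ be the elliptic curve $y^2=x(1-x)(1+3x)$. Assume that it is ordinary at $p$, with unit root $\alpha_E$. Theorem 1.4 of \cite{As}, which rests on work of Brunault, states that
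\[
(1-p\alpha_E^{-1})\cF^{(\sigma_4)}_{\frac12,\frac12}(4)=-L_p(E,\omega^{-1},0),
\]
with $L_p$ normalized as in that paper. Take $\alpha=-1/2$ in \eqref{special} and $v=0$ in \eqref{gauss}. We conclude that the integers
\[
u_n=\CT\bigl((g+2)^n\bigr)=\sum_k\binom n{2k}\binom{2k}k^22^{n-2k}
\]
satisfy
\[
u_N\equiv u_{N/p}+N\,\frac{L_p(E,\omega^{-1},0)}{1-p\alpha_E^{-1}}\,u_{N-1}\mod N^2\Z_p
\]
for every positive multiple $N$ of $p$.

\end{document}
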